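\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\begin{document}

\setlength{\parskip}{3pt plus 5pt minus 0pt}

\title{Marriages, Direct Products, and Tarski Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a finitely generated non-amenable group $G$ such that $G\times G$ has a paradoxical decomposition with fewer pieces than any paradoxical decomposition of $G$. This settles a problem from Sapir's book and a question of Ershov, Golan and Sapir. With two different factors, passing to the product can save about half of the pieces. We also answer their question on how fast the number of pieces can grow in subgroups of finite index.
\end{abstract}

Tarski proved that a group $G$ is non-amenable exactly when it has a paradoxical decomposition. The least possible number of pieces is the {\em Tarski number} $\T(G)$, studied systematically in [CGH] and [EGS]. A decomposition of a subgroup induces one of the whole group, so
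$$\T(H\times K)\le\min\{\T(H),\T(K)\}.$$
Ershov, Golan and Sapir showed that equality holds if one factor is amenable, and that the right side is always at most $2(\T(H\times K)-1)^2$ [EGS, Theorem 1]. They asked whether the inequality can be strict. The case $H=K$ is Problem 5.9.23 of [S]. The usual reasons for a Tarski number to be large are of no help here: having no non-abelian free subgroups, being torsion, and having all $k$-generated subgroups finite or amenable are all inherited by products. To our knowledge both questions have remained open. We show that the inequality can be strict, even for a square:

{\bf Theorem 1} {\em For every $a\ge2$ there is a finitely generated, residually finite torsion group $G$ with
$$\T(G\times G)\le 2a+2<\T(G)<\infty .$$
For $a=2$ we have $\T(G\times G)=6$.}

We follow the method of Whyte [W], who used Hall's marriage lemma to turn an isoperimetric inequality into a bijection from two copies of a space to the space, near the projection. The Tarski number counts the displacements that such a map must use. So it is decided by Hall's condition, and we never have to exhibit the pieces. In our group $G$ Hall's condition with $2a+2$ displacements fails, but any set on which it fails must nearly avoid certain local patterns. The two projections of $G\times G$ forbid different patterns, and no such set can avoid them all.

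When the factors may differ, the saving can be much larger:

{\bf Theorem 2} {\em For every $\delta>0$ there are finitely generated, residually finite, non-amenable torsion groups $H$ and $K$ with
$$\T(H\times K)\le\left(\tfrac12+\delta\right)\min\{\T(H),\T(K)\}.$$}

All these groups are wreath products of Golod's groups [Go] by finite abelian groups. Golod--Shafarevich groups are non-amenable by work of Ershov and Jaikin-Zapirain [EJ]. Their proof goes through property (T), and its constants are far too weak for counting pieces. Our main tool, Theorem B, reduces Hall-type inequalities in the wreath products to linear algebra over the finite quotient. Its proof combines Bartholdi's passage between sets and subspaces [B1, B2] with the counting argument of Golod and Shafarevich, in Vinberg's cumulative form [GS, V].

The same tool answers another question from [EGS]. It is shown there that $\T(H)-2\le[G:H](\T(G)-2)$ for a subgroup $H$ of finite index. The authors ask whether equality can hold with $H\ne G$, and if not, how large the ratio $(\T(H)-2)/(\T(G)-2)$ can be. Equality never holds, but the ratio comes arbitrarily close to the index:

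{\bf Theorem 3} {\em Let $q\ge2$. If $H$ has index $q$ in a non-amenable group $G$, then
$$\T(H)-3\le q\,(\T(G)-3).$$
There are such pairs, with $\T(G)$ arbitrarily large, for which
$$\T(H)-4\ge q\,(\T(G)-4).$$}

\bigskip
{\bf 1. Definitions and Notation}
\medskip

Groups and algebras act on the right.

{\bf Definition} {\em A {\em paradoxical decomposition} of $G$ consists of pairwise disjoint subsets $E_1,\dots,E_m,F_1,\dots,F_n$ and elements $g_i,h_j\in G$ with $G=\bigcup E_ig_i=\bigcup F_jh_j$. The least possible $m+n$ is $\T(G)$.}

{\bf Definition} {\em Finite subsets $S_1,S_2\subset G$ form a {\em doubling pair} if
$$|A_1|+|A_2|\le|A_1S_1\cup A_2S_2|$$
for all finite $A_1,A_2\subset G$.}

Left translation of either set preserves this condition, so we may assume $1\in S_1\cap S_2$ when convenient. The next lemma is the matching step of [W], with the displacements recorded. It appears in essentially this form in [EGS, Section 2].

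{\bf Lemma (Marriage)} {\em $(S_1,S_2)$ is a doubling pair iff there is an injection $\phi:G\times\{1,2\}\to G$ with $\phi(g,i)\in gS_i$. The least value of $|S_1|+|S_2|$ over doubling pairs is $\T(G)$.}

{\bf Pf/} The first statement is Hall's theorem for the family of finite sets $gS_i$. Given $\phi$, the sets $\{gs:\phi(g,i)=gs\}$, for $i=1,2$ and $s\in S_i$, are the pieces of a decomposition, with translating elements $s^{-1}$. Conversely, given a decomposition, let $\phi(g,1)=gg_i^{-1}$ for some $i$ with $g\in E_ig_i$, and define $\phi(g,2)$ likewise. This is injective because the pieces are disjoint. $\Box$

We need a weighted form of Hall's condition. Let $P_1,\dots,P_r$ be non-empty finite subsets of $G$, and let $\gamma_0,\dots,\gamma_r>0$. The inequality
\begin{equation}\label{star}
\sum_{\alpha=1}^r\gamma_\alpha|A_\alpha|\le\gamma_0\Bigl|\,\bigcup_{\alpha=1}^rA_\alpha P_\alpha\Bigr|
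\end{equation}
{\em holds in} a $G$-set $\Omega$ if it is true for all finite $A_\alpha\subset\Omega$.

{\bf Lemma (Lifting)} {\em Suppose (\ref{star}) holds in a non-empty $G$-set $\Omega$. Let $\psi:G'\to G$ be a homomorphism, and let $P'_\alpha\subset G'$ be finite sets with $\psi(P'_\alpha)=P_\alpha$. Then (\ref{star}) holds in $G'$ for the sets $P'_\alpha$.}

{\bf Pf/} Fix $\omega\in\Omega$ and map $G'$ to $\Omega$ by $g\mapsto\omega\psi(g)$. Given finite $A_\alpha\subset G'$, let $f_\alpha(x)$ and $f(x)$ be the numbers of points of $A_\alpha$ and of $\bigcup A_\beta P'_\beta$ lying over $x$. Then $f_\alpha(x)\le f(xs)$ for $s\in P_\alpha$, so $\{f_\alpha\ge j\}P_\alpha\subset\{f\ge j\}$. Apply (\ref{star}) to these level sets and sum over $j\ge1$. $\Box$

For a group $\Lambda$ and a finite abelian group $Q$, an element $g$ of the wreath product $\Lambda\wr Q$ consists of {\em coordinates} $g_c\in\Lambda$, for $c\in Q$, and an element $\pi(g)\in Q$. It acts on $\Lambda\times Q$ by
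$$(v,c)g=(vg_c,\,c+\pi(g)).$$
The kernel of $\pi$ is $\Lambda^Q$. If all $k$-generated subgroups of $\Lambda$ are finite, the same is true of this kernel.

\bigskip
{\bf 2. Finding Obstructions}
\medskip

First we show that Hall's condition for a doubling pair is never an equality.

{\bf Lemma (Strictness)} {\em Let $(S_1,S_2)$ be a doubling pair with $1\in S_1\cap S_2$. Let $f,f_1,f_2$ be finitely supported functions from $G$ to the non-negative integers, with $f\ne0$ and $f_i(x)\le f(xs)$ for all $x\in G$, $s\in S_i$. Then $\sum f_1+\sum f_2<\sum f$.}

{\bf Pf/} Passing to level sets, we need only rule out a non-empty finite set $B\supset A_1S_1\cup A_2S_2$ with $|A_1|+|A_2|=|B|$. Suppose there is one, and let $\phi$ be given by the Marriage Lemma. By counting, $\phi$ maps $(gA_1\times\{1\})\cup(gA_2\times\{2\})$ onto $gB$, for every $g$. These translates cover $G$, so $\phi$ is a bijection. Let $\sigma(x)$ be the first coordinate of $\phi^{-1}(x)$. Since $A_i\subset B$, we have $\sigma(gB)\subset gB$. Hence every forward orbit of $\sigma$ has at most $|B|$ points.

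On the other hand, every point has two preimages under $\sigma$, and $\sigma$ is injective on its periodic points. So there is a non-periodic point $x$. Choose $y$ with $\sigma^{|B|}(y)=x$. Then $y,\sigma(y),\dots,\sigma^{|B|}(y)$ are distinct, a contradiction. $\Box$

Let $\pi:G\to Q$ be a homomorphism to an abelian group, and let $S_1,S_2$ be finite subsets of $G$ containing $1$. In the next definition $S_1-\{1\}$ and $S_2-\{1\}$ are treated as disjoint sets of labels.

{\bf Definition} {\em A {\em diagram} consists of a non-empty finite set $C$, subsets $I_1,I_2\subset C$, an injection $c\mapsto c\cdot s$ from $I_i$ to $C$ for each $s\in S_i-\{1\}$, and a map $\theta:C\to Q$ with $\theta(c\cdot s)=\theta(c)+\pi(s)$.}

We view a diagram as a graph on $C$, with an edge labelled $s$ from $c$ to $c\cdot s$. The {\em rank} of a connected diagram is the number of edges minus $|C|-1$.

{\bf Theorem A} {\em Suppose all $k$-generated subgroups of $\ker\pi$ are finite. If there is a connected diagram of rank at most $k$ with $|I_1|+|I_2|\ge|C|$, then $(S_1,S_2)$ is not a doubling pair.}

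{\bf Pf/} Choose a spanning tree and a base vertex. Let $g_c\in G$ be the element read along the tree from the base vertex to $c$. Each edge gives an element $g_c\,s\,g_{c\cdot s}^{-1}$ of $\ker\pi$, which is trivial for edges of the tree. So these elements generate a finite subgroup $\Phi$, and $\Phi g_cs=\Phi g_{c\cdot s}$. Put
$$f(x)=\#\{c\in C:x\in\Phi g_c\},\qquad f_i(x)=\#\{c\in I_i:x\in\Phi g_c\}.$$
Since $c\mapsto c\cdot s$ is injective and $I_i\subset C$, we have $f_i(x)\le f(xs)$ for all $s\in S_i$. Also $\sum f=|\Phi||C|$ and $\sum f_i=|\Phi||I_i|$. Now apply the Strictness Lemma. $\Box$

Part (i) below is from [EGS, Section 4], and part (ii) is a variant of [EGS, Theorem 1(b)]. Theorem 1 uses part (iii), which depends on the size of $Q$.

{\bf Corollary A} {\em Suppose all $k$-generated subgroups of $\ker\pi$ are finite.
\begin{enumerate}
\item[(i)] If $Q$ is trivial, then $\T(G)\ge2k+4$.
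\item[(ii)] If $k\ge n4^n$, then $\T(G)>n$.
\item[(iii)] If $a\ge2$, $Q=\Z/(2a+1)$ and $k=2a(a-1)+1$, then $\T(G)>2a+2$.
\end{enumerate}}

{\bf Pf/} Take a pair with $1\in S_1\cap S_2$ and $|S_1|\le|S_2|$, of total size less than the claimed bound permits. In each case we give a diagram to which Theorem A applies.

(i) Here $|S_1|\le k+1$. Let $C=I_1$ be a point and $I_2=\emptyset$.

(ii) Let $d=|S_1|+|S_2|-2\le n$, and identify the labels with the standard basis of $\Z^d$. Let $I_1=I_2$ consist of the non-negative vectors with coordinate sum at most $d$, and $C$ of those with sum at most $d+1$. The labels act by translation, and $\theta$ is the linear extension of $\pi$. This diagram is connected and has $d\binom{2d}{d}\le n4^n$ edges. Finally $|C|=\binom{2d+1}{d}\le2\binom{2d}{d}$.

(iii) We take $C\subset Q$ and $c\cdot s=c+\pi(s)$. If $|S_1|\le a$, let $C=I_1$ be the subgroup generated by $\pi(S_1)$, and $I_2=\emptyset$. The rank is $(|S_1|-2)|C|+1\le(a-2)(2a+1)+1\le k$.

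Otherwise $|S_1|=|S_2|=a+1$. Consider all triples $(C,I_1,I_2)$ with $C$ a non-empty proper subset of $Q$, with $I_i+\pi(S_i)\subset C$, and with $|I_1|+|I_2|\ge|C|$. There is one with $C=Q-\{0\}$, since this choice excludes at most $a+1$ residues from each $I_i$. Take a triple with $|C|+|I_1|+|I_2|$ least. It is connected, since otherwise some component would be a smaller triple. Also $|I_1|+|I_2|=|C|$, since otherwise we could shrink some $I_i$. So its rank is $(a-1)|C|+1\le k$. $\Box$

\bigskip
{\bf 3. Hall's Condition in Golod Groups}
\medskip

We recall Golod's construction. Fix integers $D,k\ge1$ and a real number $\rho>k$, and choose $\tau$ with $1/\rho<\tau<1/k$. Let $V$ be the $\F$-vector space with basis $\xi_1,\dots,\xi_D$. Map the free group of rank $D$ to the non-commutative power series in the $\xi_j$, sending its generators to $1+\xi_j$.

List the $k$-tuples $(w_1,\dots,w_k)$ of elements of the free group. For the $j$th tuple choose $n=n_j\ge2$, and declare all homogeneous components of the $k^n$ products
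$$(w_{i_1}-1)\cdots(w_{i_n}-1)$$
to be {\em relators}. These products have no terms of degree less than $n$. So if $r_m$ is the number of non-zero relators of degree $m$, then $\sum r_m\tau^m\le\sum_j(k\tau)^{n_j}/(1-\tau)$. Take the $n_j$ so large that
\begin{equation}\label{gs}
1-\rho\tau+\sum_m r_m\tau^m\le0 .
\end{equation}

Let $R$ be the quotient of $\F\langle\xi_1,\dots,\xi_D\rangle$ by the two-sided ideal generated by the relators. Let $\Lambda(D,k,\rho)$ be the group generated by the units $\lambda_j=1+\xi_j$ in the completion of the graded algebra $R$. It is residually finite, and it acts on every finite-dimensional graded $R$-module. Its $k$-generated subgroups are finite, since each lies in $1+N$ for a finitely generated nilpotent $\F$-algebra $N$.

Let $\Lambda=\Lambda(D,k,\rho)$ and $G=\Lambda\wr Q$, with $Q$ finite abelian. Fix sets $P_1,\dots,P_r\subset G$ and weights $\gamma_0,\dots,\gamma_r$ as in (\ref{star}). We assume that $P_1,\dots,P_\ell$ are {\em lettered}. This means that for $\alpha\le\ell$, $s\in P_\alpha$ and $c\in Q$, the coordinate $s_c$ is one of the generators, say $s_c=1+\xi_{c,\alpha,s}$, and that different triples $(c,\alpha,s)$ use different generators. The remaining $P_\alpha$ are arbitrary.

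{\bf Definition} {\em A {\em configuration} $X$ is a family of subspaces $W^c$, $U^c_\alpha$ $(c\in Q$, $1\le\alpha\le r)$ of a finite-dimensional $\F$-vector space, such that $U^c_\alpha\subset W^{c+\pi(s)}$ for all $s\in P_\alpha$.}

To a configuration we attach the numbers
$$u_\alpha=\sum_c\dim U_\alpha^c,\qquad w=\sum_c\dim W^c,\qquad d=\dim\sum_cW^c,$$
$$p=\sum_{\alpha=1}^r\gamma_\alpha u_\alpha-\gamma_0w,\qquad z=\sum_{\alpha=1}^{\ell}(|P_\alpha|-1)u_\alpha-w+d .$$
Here $p$ measures the failure of (\ref{star}), and $z$ plays the part of the rank of a diagram. A subspace $L$ gives a configuration $X\cap L$ of intersections and a configuration $X/L$ of images, and $p(X)=p(X\cap L)+p(X/L)$.

{\bf Definition} {\em A subspace $L$ is a {\em core} of $X$ if it is spanned by the $L\cap W^c$, and}
$$p(X\cap L)\le z(X\cap L)-\rho\dim L,\qquad p(X/L)\le-d(X/L).$$

{\bf Theorem B} {\em If every configuration has a core, then (\ref{star}) holds in $G$.}

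We first show that a minimal counterexample survives in every module. The averaging over orders in the next proof is a form of Bartholdi's Steiner point argument [B1]. The lemma is a weighted version of his theorem that every non-zero module over an amenable group is amenable [B2].

{\bf Lemma (Transfer)} {\em Suppose the finite sets $A_\alpha\subset G$ violate (\ref{star}), with $\sum|A_\alpha|$ least possible. Let $B=\bigcup A_\alpha P_\alpha$. Then every non-zero vector $v$ in every $\F[G]$-module satisfies}
$$\sum_\alpha\gamma_\alpha\dim\operatorname{span}(vA_\alpha)>\gamma_0\dim\operatorname{span}(vB).$$

{\bf Pf/} Let $N_\alpha\subset\F[A_\alpha]$ and $N\subset\F[B]$ be the kernels of $x\mapsto vx$. Then $N_\alpha s\subset N$ for $s\in P_\alpha$.

Given a linear order on $B$, call $x\in B$ {\em leading} if it is the largest element of the support of some vector in $N$. There are exactly $\dim N$ leading elements. Let $m(x)$ be the probability that $x$ is leading for a uniformly random order, so $\sum m=\dim N$. Define $m_\alpha$ on $A_\alpha$ in the same way, using $N_\alpha$.

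For $s\in P_\alpha$, a random order on $B$ pulls back under $x\mapsto xs$ to a random order on $A_\alpha$. Hence $m_\alpha(x)\le m(xs)$. Also $m_\alpha(x)<1$: if $x$ is leading in an order in which it comes first, then $x\in N_\alpha$, whereas $vx\neq0$.

Put $A^t_\alpha=\{m_\alpha>t\}$ and $B^t=\{m>t\}$. Then $A_\alpha^tP_\alpha\subset B^t$, and
$$\sum_\alpha\gamma_\alpha\dim N_\alpha-\gamma_0\dim N=\int_0^1\Bigl(\sum_\alpha\gamma_\alpha|A^t_\alpha|-\gamma_0|B^t|\Bigr)\,dt .$$
Let $\Delta=\sum\gamma_\alpha|A_\alpha|-\gamma_0|B|>0$. The integrand equals $\Delta$ if $A_\alpha^t=A_\alpha$ for all $\alpha$. Otherwise it is at most $0$, by minimality, and this is the case for $t$ near $1$. So the integral is less than $\Delta$. Subtracting it from $\Delta$ gives the lemma. $\Box$

{\bf Pf/} (of Theorem B)

Suppose (\ref{star}) fails, and take $A_\alpha$ and $B$ as in the lemma. We build a module, one degree at a time, in which the image of $B$ has arbitrarily large dimension.

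{\em Step 1: Leading terms.} Let $M=M_0\oplus\dots\oplus M_n$ be a finite-dimensional graded $R$-module, with $M_0$ spanned by $v\ne0$. Then $G$ acts on $\bigoplus_{c\in Q}M$: an element $g$ sends summand $c$ to summand $c+\pi(g)$ by $g_c$. Put
$$W^c=\operatorname{span}\{vg_0:g\in B,\ \pi(g)=c\},$$
and define $U_\alpha^c$ in the same way from $A_\alpha$. Then $U_\alpha^cs_c\subset W^{c+\pi(s)}$ for $s\in P_\alpha$.

For a subspace $Y\subset M$, let $Y_j\subset M_j$ consist of the degree $j$ components of the elements of $Y\cap M_{\ge j}$. Then $\dim Y=\sum_j\dim Y_j$, and $Y_j$ depends only on the image of $Y$ in $M/M_{>j}$. Elements of $\Lambda$ act trivially on $M_{\ge j}/M_{>j}$. So the spaces $(W^c)_j$ and $(U^c_\alpha)_j$ form a configuration $X_j$ in $M_j$. The Transfer Lemma, applied to $v$ in summand $0$, gives
\begin{equation}\label{pos}
\sum_{j=0}^np(X_j)>0 .
\end{equation}

{\em Step 2: The module.} Start with $M_0=\F v$. Suppose $M_0\oplus\dots\oplus M_n$ has been built. Choose a core $L_n$ of $X_n$ and a linear projection ${\rm pr}_n:M_n\to L_n$. Write
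$$h_n=\dim L_n,\qquad e_n=d(X_n/L_n),\qquad z_n=z(X_n\cap L_n),$$
and $h_n=0$ for $n<0$. Note that $d(X_n)=h_n+e_n$.

Let $V$ act from $M_n$ to $L_n\otimes V$ by $y\cdot\xi={\rm pr}_n(y)\otimes\xi$. Let $J_{n+1}\subset L_n\otimes V$ be spanned by the vectors $y\cdot\varrho$, where $\varrho$ is a relator of degree $m\le n+1$ and $y\in L_{n+1-m}$. Set
$$M_{n+1}=(L_n\otimes V)/J_{n+1}.$$
In each degree $j$, the vectors $y$ and ${\rm pr}_j(y)$ have the same products with $V$. Hence the relators annihilate all of $M_0\oplus\dots\oplus M_{n+1}$, which is therefore an $R$-module. The earlier configurations are unchanged, and
$$\dim J_{n+1}\le\sum_mr_mh_{n+1-m}.$$

{\em Step 3: Cycles.} We claim that
\begin{equation}\label{cyc}
z_n\le h_{n+1}+e_{n+1}+\sum_mr_mh_{n+1-m}.
\end{equation}
Let $Z$ be the space of families $y_{c,\alpha,s}\in(U^c_\alpha)_n\cap L_n$, indexed by $c\in Q$, $\alpha\le\ell$ and $s\in P_\alpha$, such that
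$$\sum_{s}y_{c,\alpha,s}=0\ \ \mbox{for all }c,\alpha,\qquad\quad \sum_{c+\pi(s)=c'}y_{c,\alpha,s}=0\ \ \mbox{for all }c'.$$
The second sum runs over all triples $(c,\alpha,s)$ with the given value of $c+\pi(s)$. With $u_\alpha$ and $w$ computed in $X_n\cap L_n$, the first equations leave a space of dimension $\sum_{\alpha\le\ell}(|P_\alpha|-1)u_\alpha$. On that space the sums in the second equations lie in the spaces $(W^{c'})_n\cap L_n$ and add up to zero. So they impose at most $w-h_n$ conditions, and $\dim Z\ge z_n$.

The letters $\xi_{c,\alpha,s}$ are distinct, so $(y_{c,\alpha,s})\mapsto\sum y_{c,\alpha,s}\otimes\xi_{c,\alpha,s}$ embeds $Z$ in $L_n\otimes V$. To prove (\ref{cyc}), it is enough to show that the image of $Z$ in $M_{n+1}$ lies in $\sum_c(W^c)_{n+1}$.

For each $c,\alpha$ choose a linear section of $U_\alpha^c\cap M_{\ge n}\to(U_\alpha^c)_n$. This lifts a family in $Z$ to vectors $\tilde y_{c,\alpha,s}$ that still satisfy the first equations. The vector
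$$x^{c'}=\sum_{c+\pi(s)=c'}\tilde y_{c,\alpha,s}\,(1+\xi_{c,\alpha,s})$$
lies in $W^{c'}$, and by the second equations it lies in $M_{\ge n+1}$. So its degree $n+1$ component is in $(W^{c'})_{n+1}$. By the first equations, $\sum_{c'}x^{c'}=\sum\tilde y_{c,\alpha,s}\xi_{c,\alpha,s}$, and the degree $n+1$ component of this is $\sum y_{c,\alpha,s}\xi_{c,\alpha,s}$. This proves (\ref{cyc}).

{\em Step 4: Counting.} If $L_0=0$ then $p(X_0)\le0$, contradicting (\ref{pos}) for the module $M_0$. So $h_0=1$.

Next apply (\ref{pos}) to the module $(M_0\oplus\dots\oplus M_{n+1})/L_{n+1}$. Its configurations are $X_0,\dots,X_n$ and $X_{n+1}/L_{n+1}$. By the definition of a core,
$$0<\sum_{j=0}^n(z_j-\rho h_j-e_j)-e_{n+1}.$$
Substitute (\ref{cyc}). The terms $e_1,\dots,e_{n+1}$ cancel, and with $\sigma_n=\sum_{j\le n}h_j$ we get
$$\sigma_{n+1}-\rho\sigma_n+\sum_mr_m\sigma_{n+1-m}>0\qquad(n\ge0).$$
Since $\sigma_0=1$, all coefficients of the power series
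$$\Bigl(\sum_{n\ge0}\sigma_nt^n\Bigr)\Bigl(1-\rho t+\sum_mr_mt^m\Bigr)$$
are positive. But $\sigma_n\le\sum_{j\le n}w(X_j)\le|B|$ for all $n$. So both factors converge absolutely at $t=\tau<1$, and the second is positive there. This contradicts (\ref{gs}). $\Box$

Taking $Q$ trivial gives two inequalities in $\Lambda$ itself.

{\bf Corollary B} {\em Let $\Lambda=\Lambda(D,k,\rho)$.
\begin{enumerate}
\item[(i)] If $D>\rho$, then $|A\{\lambda_1,\dots,\lambda_D\}|\ge(D-\rho)|A|$ for all finite $A\subset\Lambda$.
\item[(ii)] Suppose $D$ is even, and put $\mu_j=\lambda_{2j-1}^{-1}\lambda_{2j}$ for $1\le j\le D/2$. For finite $B\subset\Lambda$ there are at most $\rho|B|$ pairs $(v,j)$ with $v\in B$ and $v\mu_j\in B$.
\end{enumerate}}

{\bf Pf/} (i) Take the single lettered set $P_1=\{\lambda_1,\dots,\lambda_D\}$, with $p=(D-\rho)u_1-w$. Then $L=U_1$ is a core. Indeed, on $X\cap L$ we have $u_1=w=d=\dim L$, so $p=z-\rho\dim L$. On $X/L$ we have $p=-d$.

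(ii) Take the lettered sets $P_j=\{\lambda_{2j-1},\lambda_{2j}\}$, with $p=\sum u_j-\rho w$. Here $z=\sum u_j$, so $L=W$ is a core. Apply the resulting inequality to $A_j=\{v\lambda_{2j-1}^{-1}:v\in B,\ v\mu_j\in B\}$. $\Box$

\bigskip
{\bf 4. Direct Products}
\medskip

Fix $a\ge2$, and put
$$q=2a+1,\qquad k=(a-1)(q-1)+1,\qquad \epsilon=\frac1{6q},\qquad\rho=k+\epsilon .$$
Let $Q=\Z/q$ and $G=\Lambda(2(a+1)q,k,\rho)\wr Q$. This is a finitely generated, residually finite torsion group, and $\T(G)>2a+2$ by Corollary A(iii). There are just enough generators to choose lettered sets
$$S_i=\{s_{i,0},\dots,s_{i,a}\}\quad(i=1,2),\qquad\pi(s_{i,j})=j .$$
They do not form a doubling pair. The next theorem limits the ways in which they can fail.

{\bf Theorem C} {\em Let $P\subset G$ be any finite set with $\pi(P)=Q$. Then for all finite $A_1,A_2,A_3\subset G$,}
$$a\,(|A_1|+|A_2|)+\frac1q|A_3|\le(a+\epsilon)\,|A_1S_1\cup A_2S_2\cup A_3P| .$$

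{\bf Pf/} We apply Theorem B to $S_1,S_2,P$, with $\ell=2$. Writing $u=u_1+u_2$, we have
$$p=au+\frac{u_3}q-(a+\epsilon)w,\qquad z=au-w+d .$$
Let $X$ be a configuration. Start with $L=\bigcap_cW^c$, and let $f$ be the dimension of this space. It contains every $U_3^c$, because $\pi(P)=Q$.

Suppose some non-zero vector modulo $L$ lies in the images of at least $q-1$ of the $W^c$. Lift it to one of those $W^c$ and add the lift to $L$. This raises $\dim L$ by $1$ and $w(X\cap L)$ by at least $q-1$. Repeat as long as possible. The final $L$ is spanned by the $L\cap W^c$. We check that it is a core.

Let $h=\dim L$. On $X\cap L$ we have $d=h$, $w\ge(q-1)h+f$ and $u_3\le qf$. Therefore
\begin{align*}
z-\rho h&=a(u-w)+(a-1)\bigl(w-(q-1)h\bigr)-\epsilon h\\
&\ge a(u-w)+\frac{u_3}{q}-\epsilon w=p .
\end{align*}

Now work in $X/L$, where $u_3=0$. For $j\ge1$ put
$$W^{c,j}=W^c\cap W^{c+1}\cap\dots\cap W^{c+j-1},\qquad \nu_j=\sum_c\dim W^{c,j}.$$
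Then $\nu_1=w$ and $u\le2\nu_{a+1}$. Since the process has stopped, $\nu_{2a}=0$.

The spaces $W^{c,j+1}$ and $W^{c+1,j+1}$ lie in $W^{c+1,j}$ and meet in $W^{c,j+2}$. Hence $2\nu_{j+1}\le\nu_j+\nu_{j+2}$. So the sequence is convex, and
$$u\le2\nu_{a+1}\le\nu_2+\nu_{2a}=\nu_2 .$$
The map $\bigoplus_c W^{c,2}\to\bigoplus_cW^c$ given by $(x_c)\mapsto(x_c-x_{c-1})$ is injective, because $\bigcap_c W^c=0$. Its image lies in the kernel of the sum map, so $\nu_2\le w-d$. Thus $u-w\le-d$, and $p\le-ad\le-d$. $\Box$

{\bf Pf/} (of Theorem 1)

In $G\times G$ put
$$t_{1,j}=(s_{1,j},\,s_{1,j}),\qquad t_{2,j}=(s_{2,j},\,s_{2,a-j}),\qquad T_i=\{t_{i,0},\dots,t_{i,a}\}.$$
Both projections send $T_i$ onto $S_i$. We show that $(T_1,T_2)$ is a doubling pair. Suppose instead that $B=A_1T_1\cup A_2T_2$ has $|B|<|A_1|+|A_2|$. Write $B_{i,j}=A_it_{i,j}\subset B$.

{\bf Claim} {\em If one of the two projections sends $t_{i,j}$ to $s_{i,0}$ and $t_{i',j'}$ to $s_{i',a}$, then $|B_{i,j}\cap B_{i',j'}|<|B|/6$.}

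To see this, let $A_3=B_{i,j}\cap B_{i',j'}$ and $P'=t_{i,j}^{-1}T_i\cup t_{i',j'}^{-1}T_{i'}$. Then $A_3P'\subset B$. The image $P$ of $P'$ under the given projection has
$$\pi(P)=\{0,\dots,a\}\cup\{-a,\dots,0\}=Q.$$
By Theorem C and the Lifting Lemma,
$$a(|A_1|+|A_2|)+\frac1q|A_3|\le(a+\epsilon)|B| .$$
Hence $|A_3|<q\epsilon|B|=|B|/6$, as claimed.

The first projection shows that the claim applies to $B_{i,0}$ and $B_{i',a}$, for all $i,i'$. The second shows that it applies to $B_{1,0}$ and $B_{2,0}$. So any two of $B_{1,0},B_{2,0},B_{1,a}$ meet in fewer than $|B|/6$ points, and the same is true of $B_{1,0},B_{2,0},B_{2,a}$. Inclusion--exclusion gives
$$2|A_1|+|A_2|<\tfrac32|B|,\qquad |A_1|+2|A_2|<\tfrac32|B| .$$
Adding these gives $|A_1|+|A_2|<|B|$, a contradiction.

Thus $\T(G\times G)\le2a+2$. In particular $G\times G$ is non-amenable, and so is $G$. Finally, $G\times G$ is a torsion group, so $\T(G\times G)\ge6$ by Corollary A(i) with $k=1$. $\Box$

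For Theorem 2 we combine a very small set that expands a little in $H$ with a larger set that expands a great deal in $K$. Discarding the small fibres below is an idea from Erschler's work on wreath products [E].

{\bf Pf/} (of Theorem 2)

Let $m$ be large, and let $n$ be the largest even integer with $2(n4^n+1)<m^m$. Then $n/m\to\infty$ as $m\to\infty$. Put $\epsilon=1/(10m)$, $Q=(\Z/2m)^m$ and $\rho=n4^n+1$. Define
$$\Lambda=\Lambda(2|Q|,\,n4^n,\,\rho),\qquad H=\Lambda\wr Q,$$
$$K=\Lambda\bigl(\tfrac n2+10m+2,\ \tfrac n2,\ \tfrac n2+1\bigr).$$
By Corollary A, both $\T(H)$ and $\T(K)$ exceed $n$. Let $S_2$ be the standard generating set of $K$. By Corollary B(i),
\begin{equation}\label{K}
|AS_2|\ge(1+1/\epsilon)|A|\qquad\mbox{for all finite }A\subset K .
\end{equation}

Index the elements $\mu_j\in\Lambda$ of Corollary B(ii) by $c\in Q$. Let $g\in H$ have coordinates $g_c=\mu_c$ and $\pi(g)=0$. Let $S_1\subset H$ consist of $1$, $g$, and the standard generators $b_1,\dots,b_m$ of $Q$. We claim that
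\begin{equation}\label{H}
|AS_1|\ge(1+\epsilon)|A|\qquad\mbox{for all finite }A\subset\Lambda\times Q .
\end{equation}
Suppose not, so that $|AS_1-A|<\epsilon|A|$. For $v\in\Lambda$ let $A_v=\{c:(v,c)\in A\}$. Call this fibre {\em small} if $|A_v|\le m^m$, and {\em large} otherwise.

Consider a non-empty small fibre. The Loomis--Whitney inequality [LW] says that the sizes of its $m$ projections along the coordinate directions have product at least $|A_v|^{m-1}$. So for some $j$ it meets at least $|A_v|^{1-1/m}\ge|A_v|/m$ cosets of $\langle b_j\rangle$. It contains at most $|A_v|/(2m)$ of them, and each of the others contains a point of $A_v+b_j$ outside $A_v$. Hence this fibre contributes at least $|A_v|/(2m)$ points to $AS_1-A$. It follows that the small fibres contain at most $2m\epsilon|A|=|A|/5$ points in total.

Let $A'$ be the union of the large fibres, and $B\subset\Lambda$ the set of points below them. Then $|A'|\ge4|A|/5$ and $|B|\le|A|/m^m$. At most $(\epsilon+\frac15)|A|\le3|A|/10$ points of $A'$ are moved out of $A'$ by $g$. So there are at least $|A|/2$ pairs $(v,c)$ with $v\in B$ and $v\mu_c\in B$. But Corollary B(ii) bounds their number by $\rho|A|/m^m<|A|/2$. This proves (\ref{H}).

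By the Lifting Lemma, (\ref{H}) holds in $H$, and (\ref{K}) and (\ref{H}) hold in $H\times K$. In particular $H$ and $K$ are non-amenable. If $A_1,A_2\subset H\times K$ are finite and $B'=A_1S_1\cup A_2S_2$, then
$$|A_1|+|A_2|\le\frac{|B'|}{1+\epsilon}+\frac{|B'|}{1+1/\epsilon}=|B'| .$$
So $(S_1,S_2)$ is a doubling pair, and $\T(H\times K)\le n/2+11m+4$. This is at most $(\frac12+\delta)n$ for large $m$. $\Box$

\bigskip
{\bf 5. Subgroups of Finite Index}
\medskip

The upper bound in Theorem 3 is the argument of [EGS, Theorem 1(a)], carried out with a Schreier transversal. The examples come from Theorem B.

{\bf Pf/} (of Theorem 3)

Let $(S_1,S_2)$ be a doubling pair in $G$ of total size $t=\T(G)$, with $1\in S_1\cap S_2$. Replacing $G$ by $\langle S_1\cup S_2\rangle$, and $H$ by its intersection with this subgroup, does not increase the index or decrease $\T(H)$. So we may assume that $S_1\cup S_2$ generates $G$.

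Form the Schreier graph of $H$, with an edge from each coset $c$ to $cs$ for each $i$ and each $s\in S_i-\{1\}$. It is connected and has $q(t-2)$ edges. A spanning tree rooted at $H$ gives a transversal $\Theta=\{g_c\}$. Put
$$S_i'=\{g_c\,s\,g_{cs}^{-1}:c\in H\backslash G,\ s\in S_i\}\subset H .$$
The $q-1$ edges of the tree contribute only the identity. So
$$|S_1'|+|S_2'|\le2+q(t-2)-(q-1)=q(t-3)+3 .$$
For finite $A_i\subset H$ we have $A_i\Theta S_i\subset A_iS_i'\Theta$, and hence
$$q\,|A_1S_1'\cup A_2S_2'|\ge|A_1\Theta S_1\cup A_2\Theta S_2|\ge q\,(|A_1|+|A_2|).$$
Thus $(S_1',S_2')$ is a doubling pair in $H$, which proves the upper bound.

For the examples take any $a\ge q$, and put $k=(a-1)q$ and $\rho=k+1$. Let $G=\Lambda(2(a+1)q,k,\rho)\wr\Z/q$ and $H=\ker\pi$. Choose lettered sets $S_1,S_2$, each of size $a+1$ and each mapping onto $\Z/q$. We apply Theorem B with $p=a(u_1+u_2-w)$.

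Given a configuration $X$, let $L=\bigcap_cW^c$ and $h=\dim L$. This space contains every $U_i^c$. On $X\cap L$ we have $w=qh$ and $d=h$, so
$$z-\rho h=a(u_1+u_2)-(q-1)h-\bigl((a-1)q+1\bigr)h=p .$$
On $X/L$ we have $p=-aw\le-d$. So $L$ is a core, and $\T(G)\le2a+2$. By Corollary A(i),
$$\T(H)-4\ge2k=q(2a-2)\ge q\,(\T(G)-4).$$
As $a\to\infty$ we have $\T(H)\to\infty$, so $\T(G)\to\infty$ by the upper bound. $\Box$

Theorems 1 and 2 show that a product can need fewer pieces than either factor, but they do not determine the largest possible saving. For squares we have proved a saving of only one piece. In general there is still room between our factor of two and the quadratic bound of [EGS].

{\bf Question} {\em Is $\T(G)-\T(G\times G)$ unbounded over non-amenable groups $G$? Is there a constant $C$ with $\min\{\T(H),\T(K)\}\le C\,\T(H\times K)$ for all non-amenable $H$ and $K$?}

\bigskip
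{\bf References}

\noindent
$[B1]$ L. Bartholdi, {\em On amenability of group algebras, I}, Israel J. Math. 168 (2008).\\
$[B2]$ L. Bartholdi, {\em Amenability of \{Lie, Group and Hopf\} algebras}, arXiv:2609.10373.\\
$[CGH]$ T. Ceccherini-Silberstein, R. Grigorchuk and P. de la Harpe, {\em Amenability and paradoxical decompositions for pseudogroups and for discrete metric spaces}, Proc. Steklov Inst. Math. 224 (1999).\\
$[E]$ A. Erschler, {\em On isoperimetric profiles of finitely generated groups}, Geom. Dedicata 100 (2003).\\
$[EGS]$ M. Ershov, G. Golan and M. Sapir, {\em The Tarski numbers of groups}, Adv. Math. 284 (2015), arXiv:1401.2202. The questions are in the remarks following Theorem 1.\\
$[EJ]$ M. Ershov, {\em Kazhdan quotients of Golod--Shafarevich groups}, with appendices by A. Jaikin-Zapirain, Proc. London Math. Soc. 102 (2011).\\
$[Go]$ E. Golod, {\em On nil-algebras and finitely approximable $p$-groups}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964).\\
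$[GS]$ E. Golod and I. Shafarevich, {\em On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. 28 (1964).\\
$[LW]$ L. Loomis and H. Whitney, {\em An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949).\\
$[S]$ M. Sapir, {\em Combinatorial Algebra: Syntax and Semantics}, Springer (2014).\\
$[V]$ E. Vinberg, {\em On the theorem concerning the infinite-dimensionality of an associative algebra}, Izv. Akad. Nauk SSSR Ser. Mat. 29 (1965).\\
$[W]$ K. Whyte, {\em Amenability, bilipschitz equivalence, and the von Neumann conjecture}, Duke Math. J. 99 (1999).

\end{document}
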